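\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Cay{\mathrm{Cay}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Out{\mathrm{Out}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\PSp{\mathrm{PSp}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Sz{\mathrm{Sz}}
\newcommand\POm{\mathrm{P}\Omega}
\newcommand\rmO{\mathrm{O}}
\newcommand\C{\mathbf{C}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\numberwithin{equation}{section}

\title{\textbf{Cubic graphical regular representations of finite simple groups: classification and enumeration}}
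\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cayley graph of a group $G$ is a graphical regular representation (GRR) of $G$ if its only automorphisms are the right translations. Xia, Zheng and Zhou proved that all but finitely many finite non-abelian simple groups have a cubic GRR. We show that the exceptions are exactly $\PSL_2(7)$ and $\PSU_3(3)$, and we determine the simple groups having a GRR with connection set $\{x,x^{-1},y\}$. The key step is that connected cubic Cayley graphs of a simple group are normal unless the group is $A_{47}$ or $A_{2^m-1}$ with $m\geq4$. We then settle Spiga's conjecture that almost all cubic Cayley graphs of a simple group are GRRs. It fails for $\PSL_3(q)$ and $\PSU_3(q)$, where we find the limiting proportions, and holds for all other simple groups. Finally, every sufficiently large simple group $G$ has a GRR of each valency from $3$ to $|G|-4$. This range is best possible, and the result proves a conjecture of Xia.
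\end{abstract}

\section{Introduction}

Let $G$ be a group and let $S$ be an inverse-closed subset of $G\setminus\{1\}$. The \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{g,sg\}$ with $g\in G$ and $s\in S$. Right multiplication makes $G$ a subgroup of $\Aut(\Cay(G,S))$. The graph is \emph{normal} if this subgroup is normal, and is a \emph{graphical regular representation} (\emph{GRR}) of $G$ if this subgroup is the whole automorphism group. The normalizer of $G$ is $G\rtimes\Aut(G,S)$, where $\Aut(G,S)$ is the stabilizer of $S$ in $\Aut(G)$ \cite{Godsil1981}. So $\Cay(G,S)$ is a GRR exactly when it is normal and $\Aut(G,S)=1$. A GRR with more than two vertices is connected. In this paper, \emph{simple} means finite, non-abelian and simple.

Fang, Li, Wang and Xu \cite{FLWX} conjectured that every simple group has a cubic GRR. The groups $\PSL_2(7)$ and $\PSU_3(3)$ turned out to have none \cite{XF,LXZZ}. Building on \cite{Godsil1983,FLWX,Spiga,LL,XiaJCTB}, Xia, Zheng and Zhou \cite{XZZ} proved that there are only finitely many counterexamples. Their main theorem concerns eleven families of classical groups over $\F_q$ with $q$ even. It says that a suitable element $x$ of prime order and a random involution $y$ give a GRR with probability tending to $1$ as $q\to\infty$. This method and that of \cite{XiaJCTB} leave some classical groups over small fields undecided. Our first result decides all cases.

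\begin{theorem}\label{T1}
Let $G$ be a simple group.
\begin{enumerate}
\item[\rm(a)] $G$ has a cubic GRR if and only if $G$ is not isomorphic to $\PSL_2(7)$ or $\PSU_3(3)$.
\item[\rm(b)] $G$ has a cubic GRR with connection set $\{x,x^{-1},y\}$, where $y$ is an involution, if and only if $G$ is not isomorphic to $A_7$, $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$.
\end{enumerate}
\end{theorem}

The obstacle in earlier work was normality. Xu, Fang, Wang and Xu \cite{XFWX1,XFWX2} showed that there are just two connected non-normal arc-transitive cubic Cayley graphs of simple groups. Both are on $A_{47}$ and have automorphism group $A_{48}$. For graphs that are not arc-transitive, the results of \cite{FLWX,Spiga} (see also \cite[Theorem 1.1]{CXZ}) leave open the groups $A_{2^m-1}$ and infinitely many groups of Lie type in characteristic $2$. Chen, Xia and Zhou \cite{CXZ} constructed non-normal examples on $A_{2^m-1}$ for all $m\geq4$. We show that no further groups occur.

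\begin{theorem}\label{T2}
A simple group has a connected non-normal cubic Cayley graph if and only if it is $A_n$ with $n=47$, or with $n=2^m-1$ and $m\geq4$. The automorphism group of any such graph has a normal subgroup $A_{n+1}$ containing $A_n$ as a point stabilizer.
\end{theorem}

The probabilistic theorem of \cite{XZZ} was offered as evidence for the following conjecture.

\begin{conjecture}(\cite[Conjecture 1.4]{Spiga})\label{C1}
Among the cubic Cayley graphs of a simple group $G$, the proportion of GRRs tends to $1$ as $|G|\to\infty$.
\end{conjecture}

Write $\PSL_n^+=\PSL_n$ and $\PSL_n^-=\PSU_n$. Random elements and involutions are chosen uniformly and independently.

\begin{theorem}\label{T3}
Let $G$ be a simple group and let $|G|\to\infty$.
\begin{enumerate}
\item[\rm(a)] Three random involutions form the connection set of a cubic GRR of $G$ with probability tending to $1$.
\item[\rm(b)] If $G$ is not $\PSL_2(q)$ or $\PSL_3^\pm(q)$, then for a random element $x$ and a random involution $y$, the graph $\Cay(G,\{x,x^{-1},y\})$ is a cubic GRR with probability tending to $1$.
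\item[\rm(c)] Let $P(G)$ be the proportion of GRRs among the connection sets of size three. Let $P^*(G)$ be their proportion among the isomorphism classes of connected cubic Cayley graphs of $G$. If $G$ is not $\PSL_3^\pm(q)$, then $P(G)\to1$ and $P^*(G)\to1$. If $G=\PSL_3^\pm(q)$ and $d=\gcd(3,q\mp1)$, then
\[
P(G)=\frac{d}{d+3}+o(1)\quad\text{and}\quad P^*(G)=\frac{d}{d+6}+o(1).
\]
\end{enumerate}
\end{theorem}

Thus Conjecture \ref{C1} fails for exactly two families of groups.

\begin{remark}
For the groups excluded in (b), the probability is $0$ by Theorem \ref{T1}. Part (b) concerns a typical $x$ in an arbitrary simple group, whereas \cite{XiaJCTB,XZZ} prescribe $x$ in certain classical groups. For alternating groups, the related proportion of chiral maps is studied in \cite{CT}.
\end{remark}

Xia \cite{Xia2p} conjectured that, for each $k\geq3$, all but finitely many simple groups have a $k$-valent GRR. For $k\geq5$ he proved this for alternating groups, and for groups of Lie type whose rank is large in terms of $k$. We prove the conjecture with a threshold independent of $k$.

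\begin{theorem}\label{T4}
Let $G$ be a simple group of sufficiently large order. Then $G$ has a GRR of valency $k$ if and only if $3\leq k\leq|G|-4$.
\end{theorem}

The next section collects the results we quote, several of which depend on the classification of finite simple groups. Theorems \ref{T2}, \ref{T1}, \ref{T3} and \ref{T4} are proved in Sections \ref{sec:norm}, \ref{sec:exist}, \ref{sec:count} and \ref{sec:val}, respectively.

\section{Preliminaries and methodologies}

For a finite group $H$, let $i_r(H)$ be its number of elements of order $r$, let $\kappa(H)$ be its number of conjugacy classes, and let $H^{(\infty)}$ be the last term of its derived series. Put $\rho(H)=(i_2(H)+1)/|H|$.

A generating pair $(x,y)$ of a simple group $G$, with $y$ an involution, is \emph{chiral} if no automorphism of $G$ inverts $x$ and fixes $y$. Equivalently, $\Aut(G,\{x,x^{-1},y\})=1$.

\begin{lemma}\label{chiral}
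A simple group has a chiral pair if and only if it is not $A_7$, $\PSL_2(q)$ or $\PSL_3^\pm(q)$.
\end{lemma}

Existence is due to Leemans and Liebeck \cite[Theorem 1.1]{LL}. For non-existence see \cite[Section 1]{LL} and \cite[Theorem 4, Corollary 6]{BC}.

\begin{lemma}[Liebeck and Shalev \cite{LS1,LS2}]\label{gen}
As $|G|\to\infty$, a simple group $G$ is generated by a random element and a random involution with probability tending to $1$. The same holds for three random involutions.
\end{lemma}

\begin{lemma}\label{class}
Let $H$ be a finite group.
\begin{enumerate}
\item[\rm(a)] Each element of $H$ has at most $(\kappa(H)|H|)^{1/2}$ square roots.
\item[\rm(b)] $\rho(H)\leq\prod_T(\kappa(T)/|T|)^{1/2}$, where $T$ runs over the composition factors of $H$.
\item[\rm(c)] If $H$ is almost simple, then $\kappa(H)\leq|H|^{0.41}$. If its socle is of Lie type over $\F_q$ with untwisted rank $r$, then $\kappa(H)\leq100q^r$.
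\end{enumerate}
\end{lemma}

\begin{proof}
By the Frobenius--Schur formula, the number of square roots is at most the sum of the irreducible character degrees. The Cauchy--Schwarz inequality then gives (a). Part (b) follows from (a) and the inequality $\kappa(H)\leq\kappa(K)\kappa(H/K)$ for $K\trianglelefteq H$ \cite{Gallagher}. Part (c) is proved in \cite{FG}.
\end{proof}

For $G$ of Lie type over $\F_q$, let $D$ and $N$ be the dimension and the number of positive roots of the corresponding algebraic group, both halved for Suzuki and Ree groups. Put $\delta=\lfloor(n-1)/2\rfloor$ for $\PSL_n^\pm(q)$, $\delta=1$ for $\POm_{2m}^\pm(q)$, $\delta=2$ for $E_6^\pm(q)$, and $\delta=0$ otherwise. By \cite[Proposition 1.3]{LLS} and \cite[Lemma 2.4]{LL}, there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:inv}
i_2(\Aut(G))<3q^{D-N},\qquad i_3(\Aut(G))<3q^{D-2N/3},\qquad i_2(G)\geq cq^{D-N-\delta}.
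\end{equation}
In all cases $2(D-N-\delta)\geq D$, so
\begin{equation}\label{eq:sq}
i_2(G)^2\geq c^2q^D\geq c^2|G|.
\end{equation}

For $S_n$, all characters have Frobenius--Schur indicator $1$, so $i_2(S_n)+1\geq(n!)^{1/2}$. Deleting a transposition from an odd involution gives an even involution or the identity. Hence
\begin{equation}\label{eq:alt}
(n!)^{1/2}\leq i_2(S_n)+1\leq n^2\,i_2(A_n).
\end{equation}

Our approach is as follows. Suppose that $G$ has index $2^s$ in the automorphism group of a cubic Cayley graph. Then a normal $2$-subgroup has order at most $2^s$. On the other hand, we show that an irreducible module in characteristic $2$ on which $G$ acts nontrivially has dimension greater than $s$. This yields Theorem \ref{T2}, which reduces the cubic questions to the study of $\Aut(G,S)$. GRRs of other valencies are obtained by making a rigid subgraph recognizable from short cycles.

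\section{Normality}\label{sec:norm}

\subsection{A lemma}

The chain of subgroups below comes from the classical arc-stabilizer argument of Tutte, in the setting studied by Djokovi\'c \cite{Djokovic}. What we add is the conclusion about fixed spaces.

\begin{lemma}\label{chain}
Let $\Gamma$ be a finite connected cubic graph with a vertex $v$, and let $X\leq\Aut(\Gamma)$ be vertex-transitive but not arc-transitive. Then there are subgroups
\[
1=P_0<P_1<\dots<P_s=X_v,\qquad |P_j|=2^j,
\]
each generated by involutions, with the following property. If $W$ is a nonzero finite $\F_2X$-module with $\C_W(X^{(\infty)})=0$, then
\[
W=\C_W(P_0)>\C_W(P_1)>\dots>\C_W(P_s)>0.
\]
In particular, $|W|>|X_v|$.
\end{lemma}

\begin{proof}
We may assume $X_v\neq1$. By connectivity, each stabilizer $X_u$ fixes one neighbour $u'$ of $u$ and interchanges the other two. Comparing orders gives $X_u=X_{u'}$, so $u''=u$. Define a digraph by putting $u\to w$ if $w$ is a neighbour of $u'$ other than $u$. It is $X$-invariant, and $X_u$ is transitive on the two out-neighbours of $u$. Its components are strongly connected, as it is finite and vertex-transitive.

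Let $\Delta$ be the component containing $v$, and let $\Delta'=\{u':u\in\Delta\}$. The $\Gamma$-neighbours of a vertex of $\Delta'$ lie in $\Delta$. If $u\in\Delta$ and $w\neq u'$ is a $\Gamma$-neighbour of $u$, then $w'\to u$, so $w\in\Delta'$. Hence $\Delta\cup\Delta'$ is the whole vertex set.

Choose $g\in X$ with $v\to v^g$, and put $v_j=v^{g^j}$ for $j\in\mathbb Z$. The group $Y=\langle X_v,g\rangle$ is transitive on $\Delta$, so $|X:Y|\leq2$. Let $H_j$ be the pointwise stabilizer of $v_0,\dots,v_j$, and let $s$ be least with $H_s=H_{s+1}$. For $j<s$, the group $H_j$ interchanges the two out-neighbours of $v_j$. Thus $|H_j:H_{j+1}|=2$, and by induction $X$ is transitive on directed walks of length $s$. Since $H_s=H_{s+1}$, an element fixing such a walk also fixes both out-neighbours of its last vertex. So $H_s$ fixes $\Delta$, and hence $\Delta'$, pointwise. That is, $H_s=1$.

Put $P_j=H_{s-j}$. For $0\leq j<s$, the group $P_j^{g^{-1}}$ fixes $v_{-1},\dots,v_{s-j-1}$, so
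\begin{equation}\label{eq:shift}
P_j^{g^{-1}}\leq P_{j+1}.
\end{equation}
If $j\geq1$, then $P_j^{g^{-1}}\neq P_j$, since otherwise $P_j$ would fix every $v_t$ and lie in $H_s$. Hence $P_{j+1}=\langle P_j,P_j^{g^{-1}}\rangle$ for $1\leq j<s$. So each $P_j$ is generated by conjugates of $P_1$ under powers of $g$.

Each $\C_W(P_j)$ is nonzero because $P_j$ is a $2$-group. Suppose that $U=\C_W(P_j)=\C_W(P_{j+1})$ for some $j<s$. By \eqref{eq:shift} we have $U\leq\C_W(P_j^{g^{-1}})=U^{g^{-1}}$, so $U$ is $g$-invariant. As $P_1$ centralizes $U$, so do its conjugates under powers of $g$, and therefore so does $X_v$. Thus $Y$ induces a cyclic group on $U$. Then $X^{(\infty)}=Y^{(\infty)}$ centralizes $U$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The examples are in \cite{XFWX1,XFWX2,CXZ}, and the arc-transitive case is settled in \cite{XFWX1,XFWX2}. So let $\Gamma$ be a connected non-normal cubic Cayley graph of a simple group $G$, and suppose that $A=\Aut(\Gamma)$ is not arc-transitive. By Lemma \ref{chain}, $|A:G|=|A_1|=2^s$ for some $s$, where $A_1$ is the stabilizer of the vertex $1$. As in \cite{FLWX}, we reduce to subgroups of $2$-power index in simple groups.

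Let $R$ be the solvable radical of $A$, and let $L=A^{(\infty)}$. Then $G\leq L$. Since $R\cap G=1$, the order of $R$ divides $2^s$. Each chief factor $W$ of $A$ inside $R$ is therefore an irreducible $\F_2A$-module with $|W|\leq|A_1|$. By Lemma \ref{chain} the submodule $\C_W(L)$ is nonzero, so $L$ centralizes $W$. Hence $L$ induces a $2$-group of automorphisms on $R$. As $L$ is perfect, $[L,R]=1$.

Let $M/R\cong T^t$ be a minimal normal subgroup of $A/R$, with $T$ simple. Since $M$ is not a $2$-group, $M\cap G\neq1$, and so $G\leq M$. Now $G$ embeds in $T$ and $|T|^t/|G|$ is a power of $2$. This forces $t=1$. Also $A/M$ is a $2$-group, so $M=LR$. Thus $L$ is a perfect central extension of $T$ by the $2$-group $Z=L\cap R$.

If $T\cong G$, then $L=G\times Z$, so $G=L$ is normal in $A$, a contradiction. Hence $G$ is isomorphic to a proper subgroup of $2$-power index in $T$. Guralnick \cite{Guralnick} showed that a proper subgroup of prime power index in a simple group is $A_{n-1}<A_n$, a point or hyperplane stabilizer in $\PSL_n(q)$, or one of four examples of odd index. The stabilizers in $\PSL_n(q)$ are not simple. So $T=A_{2^m}$ and $G=A_{2^m-1}$ with $m\geq3$. In the double cover of $A_{2^m}$, both lifts of a double transposition have order $4$. Since $L$ contains $G$, it follows that $Z=1$ and $L=A_{2^m}$.

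It remains to exclude $m=3$. In that case $L_1$ is a complement to $A_7$ in $L=A_8$, so it is regular on the eight points. Apply Lemma \ref{chain} to $X=L$. Then $P_2$ is a Klein four-group whose involutions have cycle type $2^4$. Under $A_8\cong\GL_4(2)$, the $105$ involutions of this type correspond to the transvections. Two transvections whose product is a transvection have the same axis or the same centre. Hence $\C_W(P_1)=\C_W(P_2)$, where $W$ is the natural module or its dual. This contradicts Lemma \ref{chain}. \qed

\section{Existence of cubic GRRs}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{T1}]
(b) Necessity follows from Lemma \ref{chiral}. Conversely, by Theorem \ref{T2} any chiral pair gives a GRR, unless $G=A_n$ with $n=47$ or $n=2^m-1\geq15$. For these groups take
\[
x=(1,2,\dots,n),\qquad y=(1,2)(3,6),
\]
a chiral pair due to Jones \cite[Section 5]{LL}. We must show that $\Gamma=\Cay(G,\{x,x^{-1},y\})$ is normal.

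Suppose not, and let $L=A_{n+1}$ be as in Theorem \ref{T2}. The vertex stabilizer $L_1$ is regular on the $n+1$ points. The subgroup $B=L_1\cap L_1^y$ is the stabilizer of the arc $(1,y)$, and it is normalized by $y$. It is semiregular with at most three orbits on points. If $n\neq47$, then $\Gamma$ is not arc-transitive and there are at most two orbits.

On each $B$-orbit, $y$ fixes either no point or exactly $|\C_B(y)|$ points. In total $y$ fixes $n-3$ of the $n+1$ points. So $|\C_B(y)|$ divides both $n-3$ and $n+1$, and is at most $4$. This gives $n-3\leq12$ if $n=47$, and $n-3\leq8$ otherwise. Both are false.

(b) leaves only $A_7$, $\PSL_2(q)$ and $\PSL_3^\pm(q)$ to be considered for (a). The simple groups $\PSL_2(q)$, $\PSL_3(q)$ and $\PSU_3(q)$ have a cubic GRR if and only if $q\neq7$, $q\neq2$ and $q\neq3$, respectively \cite{XF,XiaL3,LXZZ}. Note that $\PSL_3(2)\cong\PSL_2(7)$. For $A_7$ take $S=\{a,b,c\}$ with
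\[
a=(1,2)(4,5),\qquad b=(2,3)(6,7),\qquad c=(3,4)(5,6).
\]
The group $\langle S\rangle$ is transitive of prime degree and contains the $3$-cycle $(ab)^2$, so it is $A_7$. An element of $S_7$ preserving $S$ preserves the path $1,2,\dots,7$ formed by the six transpositions. The reversal of this path sends $a$ to $(3,4)(6,7)\notin S$. So $\Aut(A_7,S)=1$, and Theorem \ref{T2} applies.
\end{proof}

\section{The proportion of cubic GRRs}\label{sec:count}

Let $G$ be simple and write $i=i_2(G)$. Let $\mathcal S_1$ and $\mathcal S_3$ be the families of connection sets of size three containing exactly one and three involutions, respectively. Since $i=o(|G|)$ by Lemma \ref{class},
\begin{equation}\label{eq:sizes}
|\mathcal S_1|\sim i|G|/2,\qquad|\mathcal S_3|\sim i^3/6.
\end{equation}
Let $\mathcal R$ be a set of representatives for the $G$-classes of involutions in $\Aut(G)$. For $\alpha\in\mathcal R$, let $\nu(\alpha)$ be the number of $x\in G$ with $x^\alpha=x^{-1}$. This condition says that $(\alpha x)^2=1$. So $\nu(\alpha)\leq i_2(\Aut(G))+1$, and $\nu(\alpha)=i+1$ if $\alpha\in G$. Define
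\[
\varepsilon_1=\sum_{\alpha\in\mathcal R}\rho(\C_G(\alpha))\frac{\nu(\alpha)}{i},\qquad
\varepsilon_3=\frac{|G|}{i^2}\sum_{\alpha\in\mathcal R}\rho(\C_G(\alpha))+\frac{i_3(\Aut(G))}{i^2}.
\]

\begin{lemma}\label{sym}
The number of generating sets $S$ with $\Aut(G,S)\neq1$ is at most $\varepsilon_1i|G|$ in $\mathcal S_1$, and at most $\varepsilon_3i^3$ in $\mathcal S_3$.
\end{lemma}

\begin{proof}
If $S$ generates $G$, then $\Aut(G,S)$ acts faithfully on $S$. For $S=\{x,x^{-1},y\}$, a nontrivial element $\alpha$ of this group is an involution inverting $x$ and fixing $y$. For $S\in\mathcal S_3$, either $S=\{y,z,z^\alpha\}$ with $|\alpha|=2$ and $y\in\C_G(\alpha)$, or $S=\{z,z^\alpha,z^{\alpha^2}\}$ with $|\alpha|=3$. The number of pairs $(\alpha,y)$, with $\alpha$ conjugate to a given $\beta\in\mathcal R$ and $y$ an involution in $\C_G(\alpha)$, is at most $|G|\rho(\C_G(\beta))$. There are then at most $\nu(\beta)$ choices for $x$, or $i$ choices for $z$. Both bounds follow.
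\end{proof}

\begin{prop}\label{eps}
As $|G|\to\infty$ we have $\varepsilon_3\to0$. Moreover, $\varepsilon_1\to0$ if $G$ is not $\PSL_2(q)$ or $\PSL_3^\pm(q)$.
\end{prop}

By passing to subsequences, it suffices to treat the three cases below. For groups of Lie type, \eqref{eq:inv} and \eqref{eq:sq} give $|G|/i^2=O(1)$ and $i_3(\Aut(G))/i^2=O(q^{-2N/3})=o(1)$. For these groups we read off the classes and centralizers of involutory automorphisms from \cite[Table 4.5.1, Section 4.9]{GLS} and \cite{AS}. See also \cite[Chapter 3]{BG} for the classical groups.

\subsection{Alternating groups}

Let $G=A_n$ with $n\to\infty$. Then $|\mathcal R|\leq n$. If $\alpha$ is a product of $a$ disjoint transpositions, then $\C_{S_n}(\alpha)=(C_2\wr S_a)\times S_{n-2a}$. So $\C_G(\alpha)$ has a composition factor $A_b$ with $b\geq n/3$, and $\rho(\C_G(\alpha))\leq|A_b|^{-1/4}$ by Lemma \ref{class}. By \eqref{eq:alt}, $\nu(\alpha)/i\leq n^2$ and $|G|/i^2\leq n^4$. Finally,
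\[
i_3(S_n)=\sum_{a\geq1}\frac{n!}{3^aa!(n-3a)!}\leq\frac{n\cdot n!}{\lfloor n/4\rfloor!}.
\]
Hence $\varepsilon_1\to0$ and $\varepsilon_3\to0$.

\subsection{Classical groups of large dimension}

Let $G$ be classical of dimension $n\to\infty$ over $\F_q$, with $q$ arbitrary. By Lemma \ref{class}, $|\mathcal R|\leq|\Out(G)|\,\kappa(\Aut(G))\leq q^{O(n)}$. By \eqref{eq:inv}, $\nu(\alpha)/i\leq q^{O(n)}$. For large $n$, each $\C_G(\alpha)$ has a classical composition factor of dimension at least $n/4$ over a field of order at least $q^{1/2}$. Lemma \ref{class} then gives $\rho(\C_G(\alpha))\leq q^{-c'n^2}$ for an absolute constant $c'>0$. Again $\varepsilon_1\to0$ and $\varepsilon_3\to0$.

\subsection{Groups of fixed Lie type}

Fix the Lie type and let $q\to\infty$, where $q$ is a power of $p$. Then $|\mathcal R|=O(1)$. If $G=\PSL_2(q)$, then $|G|/i^2=O(q^{-1})$, so $\varepsilon_3\to0$. Assume from now on that $G\neq\PSL_2(q)$.

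The group $C=\C_G(\alpha)$ has a composition factor of Lie type over a field of order at least $q^{1/2}$, except in the following cases. In each of them $q$ is even and $\alpha\in G$.
\begin{itemize}
\item $G=\PSL_3^\pm(q)$, and $C$ has a normal Sylow $2$-subgroup of index at least $(q-1)/3$.
\item $G=\Sz(q)$, and $C$ has order $q^2$ and contains $q-1$ involutions.
\item $G=\Sp_4(q)$, and $C$ is a Sylow $2$-subgroup. It has order $q^4$, and its involutions lie in two subgroups of order $q^3$.
\end{itemize}
In these cases $\rho(C)=O(q^{-1})$, and otherwise $\rho(C)\to0$ by Lemma \ref{class}. Hence $\varepsilon_3\to0$.

Now assume also that $G\neq\PSL_3^\pm(q)$. If $\alpha\in G$ or $\delta=0$, then $\nu(\alpha)=O(i)$, so the corresponding term of $\varepsilon_1$ tends to $0$. In general $\nu(\alpha)/i=O(q^\delta)$ by \eqref{eq:inv}. It therefore suffices to show that $\rho(C)=o(q^{-\delta})$ when $\alpha\notin G$ and $\delta>0$. Table \ref{tab} lists the possible types of $C$. There $q^\sigma$ is the product of the $p$-parts $|T|_p$ over the non-abelian composition factors $T$ of $C$.

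\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
\hline
$G$ & $\delta$ & Type of $\C_G(\alpha)$ & $\sigma\geq$\\\hline
$\PSL_n^\pm(q)$ & $\lfloor(n-1)/2\rfloor$ & $\GL_a^\pm(q)\times\GL_{n-a}^\pm(q)$, $\GL_{n/2}(q^2)$, $\rmO_n(q)$ ($q$ odd) & $\lfloor(n-1)^2/4\rfloor$\\
$n\geq4$ & & $\Sp_{2\lfloor n/2\rfloor}(q)$, $\SL_n^\pm(q^{1/2})$ & $\lfloor(n-1)^2/4\rfloor$\\
 & & $[q^{n-1}].\Sp_{n-2}(q)$ ($n$, $q$ even) & $(n-2)^2/4$\\\hline
$\POm_{2m}^\pm(q)$ & $1$ & $\rmO_a(q)\times\rmO_{2m-a}(q)$, $\rmO_m(q^2)$, $\GL_m^\pm(q)$ ($q$ odd) & $4$\\
$m\geq4$ & & $\rmO_{2m}^\pm(q^{1/2})$ & $6$\\
 & & $[q^b].(\Sp_{a-1}(q)\times\Sp_{2m-2a}(q))$ ($q$ even, $a\leq m$ odd) & $2$\\\hline
$E_6^\pm(q)$ & $2$ & $F_4(q)$, $\Sp_8(q)$, $[q^{15}].\Sp_6(q)$, $E_6^\pm(q^{1/2})$ & $9$\\\hline
\end{tabular}
\caption{Centralizers of outer involutions}\label{tab}
\end{table}

If such a factor $T$ has untwisted rank $r$ over $\F_{q_0}$, then $|T|$ is within a constant factor of $q_0^r|T|_p^2$. So Lemma \ref{class} gives $\kappa(T)/|T|=O(|T|_p^{-2})$ and $\rho(C)=O(q^{-\sigma})$. We have $\sigma>\delta$ in every row, except when $G=\PSL_4^\pm(q)$ and $C=[q^3].\Sp_2(q)$. In that case $i_2(C)<2q^4$ \cite[Section 4]{LL}, so $\rho(C)=O(q^{-2})$, while $\delta=1$. This proves Proposition \ref{eps}. \qed

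\subsection{Proof of Theorem \ref{T3}}

\begin{lemma}\label{nonnormal}
Let $G=A_n$ with $n=2^m-1$. At most $|G|^{1+o(1)}$ connection sets give a connected non-normal cubic Cayley graph of $G$.
\end{lemma}

\begin{proof}
Let $S$ be such a set. By Theorem \ref{T2} we may identify the vertex stabilizer $L_1$ with a regular subgroup $Q$ of $S_{n+1}$, where $G$ is embedded in the standard way. The graph is not arc-transitive, so $|Q:Q\cap Q^s|\leq2$ for each $s\in S$. There are at most $2^{m^3}$ groups of order $2^m$, and hence at most $2^{m^3}(n+1)!$ choices for $Q$.

Given $Q$, an element $s\in S$ is determined by three pieces of data: the subgroup $B=Q\cap sQs^{-1}$ of index at most $2$, the homomorphism $B\to Q$ induced by $s$, and the image of one point from each of the at most two $B$-orbits. So there are at most $2^m\cdot2^{m^2}\cdot2^{2m}$ choices for $s$. The total number of sets $S$ is at most $2^{O(m^3)}(n+1)!=|G|^{1+o(1)}$.
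\end{proof}

For alternating groups, $\mathcal S_1$ and $\mathcal S_3$ both have size at least $|G|^{3/2-o(1)}$, by \eqref{eq:alt}. So Theorem \ref{T2} and Lemma \ref{nonnormal} show that, for all simple groups, connected non-normal graphs form a vanishing proportion of each family. By Lemma \ref{gen} the same is true of disconnected graphs. Parts (a) and (b) now follow from \eqref{eq:sizes}, Lemma \ref{sym} and Proposition \ref{eps}.

By \eqref{eq:sizes} we have $|\mathcal S_1|/|\mathcal S_3|\sim3|G|/i^2$, which tends to $0$ for $\PSL_2(q)$. Hence $P(G)\to1$ unless $G=\PSL_3^\pm(q)$. For $G=\PSL_3^\pm(q)$ there is one class of involutions, of size $(1+o(1))q^4$, and $|G|\sim q^8/d$. So $|\mathcal S_1|/|\mathcal S_3|=3/d+o(1)$. No set in $\mathcal S_1$ gives a GRR, by Lemma \ref{chiral}. Thus $P(G)=d/(d+3)+o(1)$.

We turn to $P^*(G)$. For a connected normal cubic Cayley graph, $G$ is the last term of the derived series of the automorphism group. An isomorphism between two such graphs that fixes the vertex $1$ therefore normalizes $G$, and so is an automorphism of $G$. Hence isomorphism classes of these graphs correspond to $\Aut(G)$-orbits on their connection sets.

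The orbit of a generating set $S$ has length $|\Aut(G)|/|\Aut(G,S)|$. This is at least $|\Aut(G)|/6$, and equals $|\Aut(G)|$ for a GRR. So $P(G)\to1$ implies $P^*(G)\to1$. For $\PSL_3^\pm(q)$, all the connected graphs are normal, and $|\Aut(G,S)|=2$ for each generating set in $\mathcal S_1$. Thus
\[
P^*(G)=\frac{|\mathcal S_3|}{|\mathcal S_3|+2|\mathcal S_1|}+o(1)=\frac{d}{d+6}+o(1),
\]
which completes the proof. \qed

\section{Other valencies}\label{sec:val}

A vertex-transitive graph of valency at most $2$ on more than two vertices has nontrivial vertex stabilizers. The complement of a GRR is a GRR. So Theorem \ref{T4} follows from Theorem \ref{T1} and Propositions \ref{small} and \ref{large}. The idea of forcing rigidity by counting short cycles is well established; see in particular Leemann and de la Salle \cite{LdS}.

\subsection{Bounded valency}

\begin{prop}\label{small}
For each $k\geq4$, every sufficiently large simple group has a $k$-valent GRR.
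\end{prop}

Let $F=\langle x\rangle*\langle y\rangle\cong\mathbb Z*C_2$.

\begin{lemma}\label{resid}
Let $E$ be a finite subset of $F\setminus\{1\}$. For every sufficiently large simple group $G$, there is an epimorphism $F\to G$ whose kernel is disjoint from $E$.
\end{lemma}

\begin{proof}
Any two nontrivial normal subgroups of $F$ intersect nontrivially. So we may replace $E$ by a single element $w\neq1$ lying in the normal closure of each member of $E$.

Liebeck and Shalev \cite{LS3} proved that $\PSL_2(\mathbb Z)$ is residually in any infinite collection of simple groups containing no $\Sz(q)$ and no $\PSp_4(q)$ with $q$ a power of $2$ or $3$. The group $F$ is a subgroup of index $3$ in $\PSL_2(\mathbb Z)$, so it maps onto every simple quotient of $\PSL_2(\mathbb Z)$. This proves the lemma apart from the groups just named.

For those groups we have $G\leq\PSp_4(K)$, where $K=\overline{\F}_p$ and $p\in\{2,3\}$. Choose an involution $b\in G$ as follows. If $p=2$, take $b$ of type $c_2$ in the notation of \cite{AS}; all involutions of $\Sz(q)$ have this type. If $p=3$, take the image of a matrix with square $-1$. The class of $b$ contains a proportion of the involutions of $G$ that is bounded away from $0$. By Lemma \ref{gen}, $\langle a,b\rangle=G$ for all but $o(|G|)$ elements $a\in G$.

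The element $b$ lies in a subgroup $\PSL_2(K)$ of $\PSp_4(K)$, conjugate to the image of the diagonal subgroup of $\SL_2(K)\times\SL_2(K)$. Choose points $u,v$ of the projective line over $K$ with $u,v,u^b,v^b$ distinct. Let $h\in\PSL_2(K(t))$ have fixed points $u,v$ and eigenvalues $t^{\pm1}$. Apply the ping-pong lemma to the set of points reducing to $u$ or $v$ modulo $t$ and its image under $b$. It gives $\langle h,b\rangle=\langle h\rangle*\langle b\rangle$. Specializing $t$, we find $a\in\PSL_2(K)$ with $w(a,b)\neq1$.

Thus the condition $w(a,b)=1$ is given by polynomials in the entries of $a$, of degree bounded in terms of $w$, which do not all vanish on $\Sp_4(K)$. By the Schwartz--Zippel estimate for groups of Lie type \cite[Section 5]{BGGT}, a polynomial of bounded degree that does not vanish on the algebraic group vanishes on only a proportion $o(1)$ of the finite group. So for large $q$, some $a\in G$ satisfies both $\langle a,b\rangle=G$ and $w(a,b)\neq1$.
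\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Put $z=yx^2yx^{-2}y$ and $z_j=x^{-n_j}yx^{n_j}$ with $n_j=100^j$, and let
\[
S=\{x,x^{-1},y,z,z_1,\dots,z_{k-4}\}.
\]
The graph $\Cay(F,S)$ contains the spanning tree $\Cay(F,\{x,x^{-1},y\})$. Each $z$-edge, together with the tree path joining its ends, forms a cycle of length $8$, which we call \emph{basic}. We claim that every cycle of length at most $8$ is basic.

Suppose first that such a cycle uses some $z_j$, and take $j$ maximal. It gives a relation $z_ju_1\cdots z_ju_m=1$, where each $u_t$ is nontrivial and has length less than $n_j$ as a word in $x^{\pm1},y$. Conjugating, we get $yv_1\cdots yv_m=1$ with $v_t=x^{n_j}u_tx^{-n_j}$. But the normal form of each $v_t$ begins and ends with a nontrivial power of $x$, so this is impossible.

Hence the cycle consists of tree edges and $m$ edges labelled $z$, where $1\leq m\leq4$. It is the sum modulo $2$ of the $m$ corresponding basic cycles. Consider the six interior vertices of the tree path of a basic cycle. The pairs of generators leading to their neighbours on the path are, in order,
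\[
\{y,x^{-1}\},\quad\{x,x^{-1}\},\quad\{x,y\},\quad\{x,y\},\quad\{x,x^{-1}\},\quad\{y,x^{-1}\}.
\]
So a path of length two in the tree lies in just one basic cycle, and two basic cycles share at most one edge. Our cycle therefore has length at least $m+m(8-m)$, which forces $m=1$. This proves the claim.

Consequently, edges labelled $y$, $x^{\pm1}$, $z$ and $z_j$ lie in exactly $3$, $2$, $1$ and $0$ cycles of length $8$, respectively. Moreover, in each such cycle through an edge $\{g,xg\}$, the vertex $xg$ is closer to the $z$-edge than $g$ is.

By Lemma \ref{resid}, for large $G$ there is an epimorphism $\varphi\colon F\to G$ whose kernel contains no nontrivial product of at most eight elements of $S$. Then $\Cay(G,S^\varphi)$ has valency $k$, and its cycles of length $8$ are the images of the basic cycles. So its automorphisms preserve the $y$-edges and the $x$-edges, together with the direction of the latter. Since $G=\langle x^\varphi,y^\varphi\rangle$, an automorphism fixing a vertex is trivial.
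\end{proof}

\subsection{Large valency}

\begin{prop}\label{large}
Every sufficiently large simple group $G$ has a $k$-valent GRR for each $k$ with $100\leq k\leq|G|/2$.
\end{prop}

\begin{proof}
Put $n=|G|$ and $\eta=n^{-1/20}$. All estimates below are uniform in $k$. By Lemma \ref{class}, at most $n^{0.46}$ involutions lie in classes of size less than $\eta^{-1}$. This is $o(i_2(G))$ by \eqref{eq:sq} and \eqref{eq:alt}. So Theorem \ref{T3}(a) provides a GRR $\Cay(G,S_0)$, where $S_0$ consists of three involutions whose centralizers have order at most $\eta n$. Using Lemma \ref{class} again, we have:
\begin{itemize}
\item[($*$)] for $s\in G$ and $t\in S_0$, each of the equations $gtg^{-1}=s$ and $g^2=s$ has at most $\eta n$ solutions $g$.
\end{itemize}

For an inverse-closed set $S$, let $f(s)=|\{u\in S:us\in S\}|$. This is the number of common neighbours of $g$ and $sg$ in $\Cay(G,S)$. It suffices to find a connection set $S$ of size $k$ such that
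\begin{equation}\label{eq:gap}
f(t)>f(s)\quad\text{for all }t\in S_0\text{ and }s\notin S_0\cup\{1\},
\end{equation}
because then $\Aut(\Cay(G,S))\leq\Aut(\Cay(G,S_0))=G$. Adding or deleting one element of $S$ changes each $f(s)$ by at most $2$.

Let $t_1,\dots,t_m$ run cyclically through $S_0$, and let $g_1,\dots,g_m$ be random elements of $G$. Put
\[
B_j=\{g_j,\ g_jt_j,\ g_j^{-1},\ t_jg_j^{-1}\},\qquad S=B_1\cup\dots\cup B_m.
\]

Case 1: $k\leq(\log n)^2$.

Take $m=\lfloor k/4\rfloor\geq25$ and add the sets $B_j$ one at a time. By ($*$), with probability $1-o(1)$ they are disjoint, have size $4$ and avoid $1$. Then $f(t)\geq2\lfloor m/3\rfloor\geq16$ for $t\in S_0$.

Fix $s\notin S_0\cup\{1\}$. Whatever the earlier choices, step $j$ increases $f(s)$ with probability $O(\eta+m/n)$. Here ($*$) handles pairs within $B_j$, and the term $m/n$ accounts for pairs involving an earlier element. At any time, at most $16m^2$ elements $s$ have $f(s)>0$. So with probability $1-O(m^3\eta)$, each $s\notin S_0\cup\{1\}$ has $f(s)$ increased in at most one step, and hence $f(s)\leq8$. After adding at most three elements to make $|S|=k$, we have $f(s)\leq14$. So \eqref{eq:gap} holds.

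Case 2: $k>(\log n)^2$.

Choose $m$ divisible by $3$ and within $3$ of $-(n/4)\log(1-k/n)$, and put $\theta=e^{-4m/n}$. Then $k/4-3\leq m\leq k$ and $\theta=1-k/n+O(1/n)$.

We have $u\in B_j$ if and only if $g_j$ lies in $B^*(u,t_j)=\{u,ut_j,u^{-1},u^{-1}t_j\}$. Fix $s\neq1$. By ($*$), all but $O(\eta n)$ elements $u$ have the following property. For each $t\in S_0$, the sets $B^*(u,t)$ and $B^*(us,t)$ have size $4$, and their union has size $6$ if $s=t$ and size $8$ otherwise. For such $u$, each of $u$ and $us$ lies outside $S$ with probability $(1-4/n)^m$. Both lie outside $S$ with probability
\[
(1-8/n)^m\ \text{ if }s\notin S_0,\qquad(1-8/n)^{2m/3}(1-6/n)^{m/3}\ \text{ if }s\in S_0.
\]
Every element lies in $S$ with probability at most $4m/n$, so the remaining $u$ contribute $O(\eta m)$ to the expectations below. We obtain $\E|S|=k+o(k)$ and
\[
\E f(s)=n(1-\theta)^2+o(k)+
\begin{cases}
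0&\text{if }s\notin S_0\cup\{1\},\\
n\theta^2(e^{2m/(3n)}-1)&\text{if }s\in S_0.
\end{cases}
\]
The extra term for $s\in S_0$ is at least $2m\theta^2/3\geq k/24-o(k)$.

Changing one $g_j$ changes $|S|$ and each $f(s)$ by $O(1)$. By McDiarmid's inequality \cite{McDiarmid}, each of these quantities differs from its mean by more than $k^{7/8}$ with probability at most $2\exp(-c''k^{3/4})=o(1/n)$, where $c''>0$ is absolute. So for some choice of the $g_j$, all of them are within $k^{7/8}$ of their means. Now add or delete $o(k)$ elements to obtain an inverse-closed subset of $G\setminus\{1\}$ of size exactly $k$. This changes each $f(s)$ by $o(k)$, so \eqref{eq:gap} holds.
\end{proof}

\end{document}
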